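\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\odd}{odd}
\newcommand{\calB}{\mathcal{B}}

\title{Even Delta-Matroids and Edge CSPs:\\ A Short Proof of Tractability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kazda, Kolmogorov and Rol\'inek proved that a Boolean CSP is solvable in
polynomial time if every variable lies in two constraints and the constraints
are even $\Delta$-matroids given by lists of tuples. We give a short,
self-contained proof of this theorem, including its optimization version.
We work with a more general problem: choose one set from each of several even
$\Delta$-matroids so that the symmetric difference of the chosen sets is
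smallest. In this problem, contracting a blossom just adds up some coordinates
modulo~2, and a blossom is found by pushing an inconsistency along a shortest
alternating walk. The proof also gives a formula of Tutte--Berge type, which
those authors left as an open problem.
\end{abstract}

\section{Introduction}

Schaefer's theorem~\cite{Schaefer} classifies Boolean constraint satisfaction
problems (CSPs) by the relations they use. The picture changes when each
variable may occur in only two constraints. The variables can then be drawn as
the edges of a graph, and the resulting \emph{edge CSPs} include the perfect
matching problem. Feder~\cite{Feder} showed that, in the presence of constants,
this restriction can lower the complexity only if all relations are
$\Delta$-matroids. Algorithms for several classes of $\Delta$-matroids were
given in~\cite{Istrate,Feder,DF,GIM,FF}, and Dvo\v r\'ak and Kupec~\cite{DK}
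reduced the last open case of planar Boolean CSP to edge CSP with \emph{even}
$\Delta$-matroids.

Kazda, Kolmogorov and Rol\'inek~\cite{KKR} solved this case by extending
Edmonds' blossom algorithm~\cite{Edmonds}. Theirs is the only proof we know.
Its difficulty is that a walk may pass through a constraint several times, and
each passage changes what the later ones can do. To control this, they grow a
forest of timestamped copies of constraints and show that it is an
``$f$-DAG'', a structure defined by six conditions. They then maintain these
conditions through augmentation, the removal of a stem, and the expansion of a
blossom.

We give a proof that needs no forest, no timestamps and no theory of
augmenting walks. It rests on two ideas. First, we let a variable occur in any
number of constraints and ask that its values add up to zero modulo~2. A
blossom can then be contracted by identifying its variables, without new
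constraints or gadgets. Second, we never apply a whole walk at once. We make
the first exchange of a shortest walk between inconsistent variables and look
again. Either a shorter walk has appeared, or the walk is closed and has been
rotated by one step. A closed walk that survives two full turns is a cycle
whose exchanges do not interact at all. Such cycles are our blossoms, and they
are easy to expand. The same proof yields a min--max formula, answering a
question from the introduction of~\cite{KKR}. For linear $\Delta$-matroids, a
different min--max theorem is due to Geelen, Iwata and Murota~\cite{GIM}.

Several ingredients are borrowed. The scheme of contracting and recursing is
Edmonds', and the use of a shortest alternating walk follows Schrijver's
account of it~\cite[Chapter~24]{Schrijver}. Exchange graphs come from matroid
intersection. The calculation in Lemma~\ref{lem:pivot}(b) appears
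in~\cite{KKR}, as does the principle that a walk leaves a blossom intact until
it is able to enter it. Our general problem asks for a smallest set in a
\emph{delta-sum} of $\Delta$-matroids~\cite{BS}; Koana and
Wahlstr\"om~\cite{KW} use delta-sums to solve parity problems in the linear
case. Lemma~\ref{lem:image} follows from the composition theorem of Bouchet and
Cunningham~\cite{BC}. Lemma~\ref{lem:nolink} combines a local optimality
property behind the greedy algorithm~\cite{Bouchet} with a count familiar from
matroid partition~\cite{EdmondsPartition}. We prove everything we use directly
from the exchange axiom.

Section~\ref{sec:prelim} states the theorem, and
Section~\ref{sec:matchings} relates it to matchings.
Section~\ref{sec:algorithm} describes the algorithm and reduces its correctness
to four lemmas, which are proved in Section~\ref{sec:proofs}. The min--max
formula is derived in Section~\ref{sec:minmax}.

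\section{Preliminaries}\label{sec:prelim}

Let $V$ be a finite set. We identify a Boolean tuple with the set of
coordinates where it equals~1. We write $+$ for the symmetric difference of
sets, and we write $v$ for $\{v\}$ in sums.

\begin{definition}
A nonempty family $M$ of subsets of $V$ is an \emph{even $\Delta$-matroid} if
the sizes of its members all have the same parity and the following
\emph{exchange axiom} holds: for $\alpha,\beta\in M$ and $u\in\alpha+\beta$,
there is $v\in\alpha+\beta$ with $v\ne u$ and $\alpha+u+v\in M$.
\end{definition}

We refer to this use of the axiom as \emph{exchanging from $\alpha$ towards
$\beta$ at $u$}. (The axiom for general $\Delta$-matroids also permits
$\alpha+u\in M$, which parity excludes here.)

An instance of Boolean \emph{edge CSP} consists of a set $V$ of variables and a
list of constraints. Each constraint has a scope $\sigma\subseteq V$ and a
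relation on $\sigma$, given as a list of tuples. Every variable belongs to
exactly two scopes. A \emph{valid edge labeling} selects one tuple from each
relation, and a variable is \emph{inconsistent} if its two tuples disagree on
it. The instance is satisfiable exactly when some valid edge labeling has no
inconsistent variable.

\begin{theorem}[\cite{KKR}]\label{thm:main}
For edge CSP instances whose relations are even $\Delta$-matroids, a valid edge
labeling with the fewest inconsistent variables can be computed in polynomial
time. In particular, satisfiability can be decided in polynomial time.
\end{theorem}

The other tractability results of~\cite{KKR}, for planar Boolean CSPs and for
efficiently coverable $\Delta$-matroids, use this theorem as a black box. We do
not repeat those reductions.

Regard each relation as a family of subsets of $V$. A variable is inconsistent
if and only if it lies in exactly one of the selected sets, that is, if and
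only if it lies in their sum. Hence Theorem~\ref{thm:main} is a special case of
the following statement, which is the one we prove.

\begin{theorem}\label{thm:sum}
Given even $\Delta$-matroids $M_1,\dots,M_m$ on $V$, each as a list of sets, one
can find in polynomial time sets $f_i\in M_i$ that minimize $|f_1+\dots+f_m|$.
\end{theorem}

\section{Even $\Delta$-matroids and matchings}\label{sec:matchings}

The following example is a useful guide. Let $H$ be a graph without isolated
nodes, and let $V$ be its edge set. For each node $a$, let $M_a$ consist of the
singletons $\{e\}$ with $e$ incident to $a$. Thus every node picks one of its
edges. The edges picked twice form a matching, and each node missed by this
matching contributes one edge to the sum. The minimum in Theorem~\ref{thm:sum}
is therefore the number of nodes missed by a maximum matching.

Unlike matching constraints, general even $\Delta$-matroids cannot be handled
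through a membership oracle alone, because of the exponential lower bound for
matroid parity~\cite{JK,Lovasz}. Our algorithm needs the lists when it
contracts a blossom. One membership test in a contracted $\Delta$-matroid may
stand for exponentially many tests in the original one, but a list can simply
be rewritten.

\section{Algorithm}\label{sec:algorithm}

\subsection{Setup}

From now on, an \emph{instance} is a tuple $I=(V;M_1,\dots,M_m)$ as in
Theorem~\ref{thm:sum}. A \emph{labeling} is a tuple $f=(f_1,\dots,f_m)$ with
$f_i\in M_i$. Its \emph{holes} are the elements of
\[
  \partial f=f_1+\dots+f_m .
\]
The parity of $|\partial f|$ is the same for all labelings. An
\emph{improvement} of $f$ is a labeling with fewer holes, and $f$ is
\emph{optimal} if it has no improvement.

\begin{definition}
The \emph{exchange graph} $G_f$ is the edge-colored multigraph on $V$ in which
distinct vertices $x,y$ are joined by an edge of color $i$ whenever
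$f_i+x+y\in M_i$. We call this edge an \emph{$i$-edge}, and we call $x$ and $y$
\emph{$i$-neighbors}. To \emph{pivot} on it is to replace $f_i$ by $f_i+x+y$.
\end{definition}

A pivot on $xy$ adds $x+y$ to $\partial f$. If both ends are holes, it gives an
improvement. If only $x$ is a hole, it moves that hole to $y$.

A walk in $G_f$ is \emph{alternating} if consecutive edges have different
colors; it may repeat vertices and edges. A \emph{link} of $f$ is an
alternating walk of positive length whose two ends are holes. The ends may
coincide, and no condition relates the first color to the last.

\begin{definition}
A \emph{blossom} of $f$ is a cycle in $G_f$, possibly of length two, whose
vertex set $B$ satisfies the following conditions:
\begin{enumerate}
\item[(B1)] $B$ contains exactly one hole;
\item[(B2)] no edge of the cycle shares an end with another edge of the same
color in the induced subgraph $G_f[B]$.
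\end{enumerate}
\end{definition}

\subsection{Contracting a blossom}

Given a map $\pi\colon V\to V'$ and $X\subseteq V$, put
$\pi X=\sum_{v\in X}\pi(v)$. This is the set of elements of $V'$ with an odd
number of preimages in $X$. We have
\[
  \pi(X+Y)=\pi X+\pi Y,\qquad |\pi X|\le |X|,\qquad |\pi X|\equiv|X|\pmod 2 .
\]

\begin{lemma}\label{lem:image}
If $M$ is an even $\Delta$-matroid, then so is
$\pi M=\{\pi\alpha:\alpha\in M\}$.
\end{lemma}

To \emph{contract} a set $B\subseteq V$, let $\pi\colon V\to V'$ identify the
elements of $B$ and no others, and put $I/B=(V';\pi M_1,\dots,\pi M_m)$. The
labelings of $I/B$ are the tuples $\pi h=(\pi h_1,\dots,\pi h_m)$, where $h$ is
a labeling of $I$. They satisfy $\partial(\pi h)=\pi(\partial h)$.

\subsection{Algorithm description}

The algorithm is assembled from the next three lemmas.

\begin{lemma}\label{lem:nolink}
A labeling without a link is optimal.
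\end{lemma}

\begin{lemma}\label{lem:find}
Given a labeling $f$ with a link, we can find in polynomial time either an
improvement of $f$, or a labeling $g$ with $|\partial g|=|\partial f|$ together
with a blossom of $g$.
\end{lemma}

\begin{lemma}\label{lem:lift}
Suppose that $\pi$ contracts the vertex set $B$ of a given blossom of $f$. Given
a labeling $h$ with $|\pi(\partial h)|<|\partial f|$, we can find an
improvement of $f$ in polynomial time.
\end{lemma}

\medskip
\noindent\textbf{Algorithm} \textsc{Improve}$(I,f)$. Returns an improvement of
$f$, or reports that $f$ is optimal.
\begin{enumerate}
\item If $f$ has no link, report ``optimal''.
\item Apply Lemma~\ref{lem:find}. If it gives an improvement, return it.
Otherwise replace $f$ by $g$, and let $B$ be the vertex set of the blossom.
\item Call \textsc{Improve}$(I/B,\pi f)$. If it reports ``optimal'', do the
same.
\item Otherwise write the returned labeling as $\pi h$, and return the
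improvement given by Lemma~\ref{lem:lift}.
\end{enumerate}

Correctness follows by induction on $|V|$. Step~1 is justified by
Lemma~\ref{lem:nolink}. In step~3, $I/B$ is an instance by
Lemma~\ref{lem:image}, and its ground set is smaller because $|B|\ge2$. By (B1)
we have $|\pi(\partial f)|=|\partial f|$. If $\pi f$ is optimal, then every
labeling $h$ of $I$ satisfies
\[
  |\partial h|\ge|\pi(\partial h)|\ge|\pi(\partial f)|=|\partial f|,
\]
so $f$ is optimal. Otherwise the labeling $h$ in step~4 satisfies the
hypothesis of Lemma~\ref{lem:lift}.

\subsection{Time complexity}

The graph $G_f$, the lists $\pi M_i$ and the preimages $h_i$ in step~4 are all
obtained by scanning the lists $M_i$. Contraction never lengthens a list.
Breadth-first search on the pairs (vertex, color of the last edge) finds a
shortest link or shows that there is none; such a link has length at most
$m|V|$. Each call of \textsc{Improve} makes at most one recursive call, and the
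depth is at most $|V|$. Finally, an arbitrary initial labeling becomes optimal
after at most $|V|$ improvements. Theorem~\ref{thm:sum} thus follows from
Lemmas~\ref{lem:image}--\ref{lem:lift}.

\section{Proofs}\label{sec:proofs}

\subsection{The effect of a pivot}

\begin{lemma}\label{lem:pivot}
Let $g$ arise from $f$ by pivoting on the $i$-edge $xy$, and let $N$ consist of
$x$ and its $i$-neighbors in $G_f$. The pivot preserves the edge $xy$ and does
not affect the other colors. Moreover:
\begin{enumerate}
\item[(a)] For $z\notin\{x,y\}$, the pair $yz$ is an $i$-edge of $G_g$ if and
only if $xz$ is an $i$-edge of $G_f$. The same holds with $x$ and $y$
interchanged.
\item[(b)] $G_f$ and $G_g$ have the same $i$-edges with both ends outside $N$.
\item[(c)] If $S\subseteq V$ and $S\cap N=\{x,y\}$, then $G_g[S]$ arises from
$G_f[S]$ by interchanging $x$ and $y$ in all $i$-edges.
\end{enumerate}
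\end{lemma}

\begin{proof}
Put $\alpha=f_i$, so that $g_i=\alpha+x+y$. Everything up to and including (a)
is immediate from the definitions, and (c) follows from (a) and (b).

For (b), take distinct $u,v\notin N$. Then neither $\alpha+x+u$ nor
$\alpha+x+v$ lies in $M_i$. If $\alpha+u+v\in M_i$, exchange from it towards
$\alpha+x+y$ at $x$. Two of the three possible outcomes have just been
excluded, so $\alpha+x+y+u+v\in M_i$. Conversely, if $\alpha+x+y+u+v\in M_i$,
exchange from it towards $\alpha$ at $y$. The same two outcomes are excluded,
so $\alpha+u+v\in M_i$.
\end{proof}

\subsection{Finding a blossom}

\begin{lemma}\label{lem:step}
Let $W=v_0v_1\dots v_k$ be a shortest link of $f$, with edge colors
$c_1,\dots,c_k$ and $k\ge2$. Put $x=v_0$, $y=v_1$ and $i=c_1$, and let $g$ arise
by pivoting on the first edge of $W$. Suppose that $g$ has no link of length
less than $k$. Then $v_k=x$, none of $v_2,\dots,v_{k-1}$ is an $i$-neighbor of
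$x$ in $G_f$, and the \emph{rotation} $v_1\dots v_kv_1$, with colors
$c_2,\dots,c_k,c_1$, is a link of $g$.
\end{lemma}

\begin{proof}
Since $W$ is shortest, none of its inner vertices is a hole of $f$, and no edge
of $G_f$ joins two holes. In particular, the pivot moves the hole $x$ to $y$.
Define $N$ as in Lemma~\ref{lem:pivot}, and let $j\ge2$ be the first index such
that $v_j\in N$ or $j=k$.

We claim that $v_j\in N$ implies $c_j\ne i$. Suppose that $v_j\in N$ and
$c_j=i$. If $j<k$, then $v_j\ne x$ and $c_{j+1}\ne i$, so the $i$-edge $xv_j$
followed by $v_j\dots v_k$ is a link of $f$ shorter than $W$. If $j=k$, then
$v_k$ is a hole in $N$, so $v_k=x$ and hence $v_{k-1}\in N$. The choice of $j$
now forces $k=2$, which contradicts $c_2\ne c_1$. This proves the claim.

By the claim and the fact that $c_2\ne i$, no $i$-edge of the walk
$P=v_1\dots v_j$ has an end in $N$. By Lemma~\ref{lem:pivot}(b), $P$ is also an
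alternating walk in $G_g$. It starts at the hole $y$ and its length $j-1$ is
positive and less than $k$, so $v_j$ is not a hole of $g$. Consequently
$v_j\in N\setminus\{y\}$: if $v_j\notin N$, then $v_j=v_k\ne x$ would still be a
hole.

It follows from Lemma~\ref{lem:pivot} that $v_jy$ is an $i$-edge of $G_g$.
Appending it to $P$ gives a link of $g$ of length $j$. Hence $j=k$, and $v_k$,
being a hole of $f$ in $N$, equals $x$. The link just constructed is the
rotation of $W$, and the choice of $j$ gives the remaining assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:find}]
Take a shortest link $W$, of length $k$, and pivot on its first edge. If $k=1$,
this is an improvement. Otherwise the number of holes is unchanged. If the new
labeling has a shorter link, start again with a shortest one. If it does not,
then by Lemma~\ref{lem:step} the rotation of $W$ is a shortest link; replace
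$W$ by it and pivot again. Stop after $2k$ consecutive rotations. Every restart
decreases $k$, so this takes polynomial time.

We show that the final $W$ is a blossom. Let $B$ be its vertex set. During the
last $2k$ rotations, each edge of $W$ was pivoted on twice, both times in the
same direction. Whenever we pivoted on an $i$-edge $xy$, moving the hole from
$x$ to $y$, Lemma~\ref{lem:step} guaranteed that
\begin{equation}\label{eq:only}
\text{$y$ occurs only once on $W$ and is the only $i$-neighbor of $x$ in $B$.}
\end{equation}
So $W$ is a cycle. Any two adjacent edges of this cycle have different colors,
because all its rotations are alternating. Condition (B1) holds because $W$ is
a shortest link.

For (B2), fix an $i$-edge $xy$ of $W$, traversed from $x$ to $y$. Let $d(u)$ be
the current number of $i$-neighbors of $u$ in $B$. By~\eqref{eq:only},
Lemma~\ref{lem:pivot}(c) applies with $S=B$ to each of the last $2k$ pivots. A
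pivot on another edge of $W$ changes neither $d(x)$ nor $d(y)$, since that edge
has a different color or is disjoint from $xy$. Each of the two pivots on $xy$
takes place when $d(x)=1$, and it swaps $d(x)$ with $d(y)$. Thus $d(y)=1$ after
the first, and $d(x)=d(y)=1$ after the second. This is (B2).
\end{proof}

\subsection{Analysis of contractions}

\begin{proof}[Proof of Lemma~\ref{lem:image}]
The parity condition is clear. Let $\alpha,\beta\in M$ and
$x\in\pi\alpha+\pi\beta$. Consider the pairs $(\gamma,y)\in M\times V'$ with
$\pi\gamma=\pi\alpha+x+y$; one of them is $(\alpha,x)$. Choose such a pair with
$|\gamma+\beta|$ minimum.

If $y\in\pi(\gamma+\beta)$, then some $u\in\gamma+\beta$ has $\pi(u)=y$.
Exchanging from $\gamma$ towards $\beta$ at $u$ gives a set $\gamma+u+v\in M$
that is closer to $\beta$ and has image $\pi\alpha+x+\pi(v)$. This contradicts
our choice. Hence $y\notin\pi(\gamma+\beta)=\pi\alpha+\pi\beta+x+y$, which means
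that $y\in(\pi\alpha+\pi\beta)\setminus\{x\}$. As $\pi\alpha+x+y\in\pi M$, the
exchange axiom holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
The numbers $|\pi(\partial h)|$ and $|\partial f|$ have the same parity, so
(B1) gives
\begin{equation}\label{eq:outside}
|\partial h\setminus B|\le|\pi(\partial h)|\le|\partial f|-2
<|\partial f\setminus B| .
\end{equation}
We modify $f$ in two stages. The first brings a second hole next to the
blossom, and the second moves the hole of the blossom to meet it.

\emph{Stage 1.} As long as no hole outside $B$ has a neighbor in $B$, do the
following. By~\eqref{eq:outside}, there is a hole $s\notin B$ of $f$ that is
not a hole of $h$. Choose $i$ with $s\in f_i+h_i$. Exchanging from $f_i$
towards $h_i$ at $s$ gives an $i$-edge $st$ with $t\in f_i+h_i$, and we pivot on
it. If $t$ was a hole, we have an improvement and stop. Otherwise the hole
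moves from $s$ to $t\notin B$. By Lemma~\ref{lem:pivot}(b) the graph $G_f[B]$
is unchanged, so the blossom and~\eqref{eq:outside} are preserved. Each pivot
lowers $\sum_i|f_i+h_i|$ by two, so this stage has at most $m|V|/2$ pivots.

\emph{Stage 2.} Now some hole $s\notin B$ is joined to a vertex $z\in B$, say
by a $j$-edge. The two edges of the blossom at $z$ have different colors. Hence
the blossom contains a path from its hole to $z$ that either has length zero or
ends with a color other than $j$. Move the hole along this path, one pivot at a
time, until it is adjacent to $s$.

To see that this works, consider a step along an $i$-edge $xy$, where the hole
$x$ is not adjacent to $s$. By (B2), $y$ is the only $i$-neighbor of $x$ in
$B\cup\{s\}$. By Lemma~\ref{lem:pivot}(c), the pivot merely interchanges $x$
and $y$ in the $i$-edges of $G_f[B\cup\{s\}]$. By (B2) again, this leaves
$G_f[B]$ unchanged. It also preserves the $j$-edge $sz$, because $x\ne z$, and
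$y=z$ only if $i\ne j$. So the hole becomes adjacent to $s$, at the latest when
it reaches $z$. One more pivot removes both holes.
\end{proof}

\subsection{Optimality}\label{sec:optimal}

\begin{proof}[Proof of Lemma~\ref{lem:nolink}]
Let $O_i$ be the set of vertices that can be reached from a hole by an
alternating walk ending with an $i$-edge. Since there is no link, $O_i$
contains no hole. Also $O_i\cap O_j=\emptyset$ for $i\ne j$, as otherwise one
walk followed by the reverse of the other would be a link. Hence
\[
  R=\partial f\cup O_1\cup\dots\cup O_m
\]
is a disjoint union. By extending a walk, we see that every $i$-neighbor of a
vertex of $R\setminus O_i$ lies in $O_i$. We claim that
\begin{equation}\label{eq:local}
|(f_i+\beta)\cap(R\setminus O_i)|\le|(f_i+\beta)\cap O_i|
\qquad\text{for all }\beta\in M_i .
\end{equation}
Suppose not, and take a counterexample $\beta$ for which $D=f_i+\beta$ is
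smallest. Then $D$ contains some $u\in R\setminus O_i$. Exchanging from $f_i$
towards $\beta$ at $u$ gives an $i$-neighbor $v\in D$ of $u$, so $v\in O_i$.
Exchanging from $\beta$ towards $f_i$ at $v$ gives $w\in D\setminus\{v\}$ with
$\beta+v+w\in M_i$. Deleting $v$ and $w$ from $D$ lowers the right side
of~\eqref{eq:local} by at least one and the left side by at most one. So
$\beta+v+w$ is a smaller counterexample, a contradiction.

Put $t_i=f_i+O_i$. Then~\eqref{eq:local} says that
$|(\beta+t_i)\cap R|\le|O_i|$ for all $\beta\in M_i$. Therefore
\begin{equation}\label{eq:certificate}
\sum_i t_i=R
\qquad\text{and}\qquad
\sum_i\max_{\beta\in M_i}|(\beta+t_i)\cap R|\le|R|-|\partial f| .
\end{equation}
For any labeling $h$ we have $\sum_i(h_i+t_i)=\partial h+R$, so each element of
$R\setminus\partial h$ lies in some $h_i+t_i$. By~\eqref{eq:certificate},
$|R|-|\partial h|\le|R|-|\partial f|$. Thus $f$ is optimal.
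\end{proof}

This completes the proof of Theorem~\ref{thm:sum}, and hence of
Theorem~\ref{thm:main}.

\section{Extending the Tutte--Berge formula to even $\Delta$-matroids}
\label{sec:minmax}

For a family $\calB$ of pairwise disjoint subsets of $V$ and a set
$X\subseteq V$, let $\odd_\calB(X)$ be the number of sets $B\in\calB$ for which
$|X\cap B|$ is odd.

\begin{theorem}\label{thm:minmax}
For even $\Delta$-matroids $M_1,\dots,M_m$ on $V$,
\[
  \min_f|\partial f|
  =\max\Bigl(|\calB|-\sum_{i=1}^m\max_{\beta\in M_i}\odd_\calB(\beta+t_i)\Bigr).
\]
The outer maximum ranges over all families $\calB$ of pairwise disjoint subsets
of $V$ and all $t_1,\dots,t_m\subseteq V$ such that $t_1+\dots+t_m$ meets every
member of $\calB$ in an odd number of elements.
\end{theorem}

\begin{proof}
For any labeling $f$ we have $\sum_it_i=\partial f+\sum_i(f_i+t_i)$. Since
$\odd_\calB$ is subadditive and $\odd_\calB(X)\le|X|$, it follows that
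$|\calB|\le|\partial f|+\sum_i\odd_\calB(f_i+t_i)$. So the minimum is at least
the maximum.

For the converse, run \textsc{Improve} on an optimal labeling $f$. After a
sequence of contractions, whose composition we denote by $\pi$, it reaches a
labeling with $|\partial f|$ holes and no link. Let $R$ and $t'_1,\dots,t'_m$
satisfy~\eqref{eq:certificate} for that labeling. Put
$\calB=\{\pi^{-1}(v):v\in R\}$ and choose sets $t_i$ with $\pi t_i=t'_i$. Then
$\odd_\calB(X)=|\pi X\cap R|$ for every $X\subseteq V$.
By~\eqref{eq:certificate}, this choice is admissible and has value at least
$|\partial f|$.
\end{proof}

The inner maxima can be read off the lists, so $\calB$ and the sets $t_i$ form
a certificate of optimality that can be checked in polynomial time. To recover
the classical bound in the example of Section~\ref{sec:matchings}, fix a set
$U$ of nodes of $H$. For each odd component of $H-U$, put into $\calB$ the set
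of edges that touch it. Choose any $t_a\in M_a$ for the nodes $a$ of these
components, and set $t_a=\emptyset$ for all other nodes. The inner maximum is
then zero for $a\notin U$ and at most one for $a\in U$. The resulting value is
at least the number of odd components of $H-U$ minus $|U|$.

\end{document}
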